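\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Dia}{\mathbf{Dia}}
\newcommand{\PDer}{\mathbf{PDer}}
\newcommand{\Mod}{\text{-}\mathbf{Mod}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dia}{dia}

\begin{document}

\title[A short proof for levelwise modules]{A short proof that levelwise modules over a separable monad form a strong derivator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagkas-Nikolos proved that the levelwise modules over a cocontinuous separable monad on a stable, strong, idempotent complete derivator form a stable, strong derivator. We give an elementary proof, in which the action on a coherent arrow is written down by a formula and no idempotent is lifted or split. As a consequence, idempotent completeness can be omitted from the theorem, and strongness passes to modules without stability, additivity or cocontinuity.
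\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

Let $M$ be a monad on a derivator $\D$. Taking modules in each category $\D(J)$ gives a prederivator $M\Mod_\D$, and one would like to know which properties of $\D$ it keeps. For triangulated categories, Balmer~\cite{Balmer} identified separability as a hypothesis under which modules behave well. His theorem has since been freed from idempotent completeness by Dubey and Mallick~\cite[Proposition 4.5]{DM}, and He and Le~\cite{HL} showed that the octahedral axiom descends along exact separable functors. Related results for group actions and for $\infty$-categories are in~\cite{Elagin} and~\cite{Ramzi}. For derivators, the main theorem of Lagkas-Nikolos~\cite{LN} says that if $\D$ is stable\footnote{As in~\cite{LN}, stability does not include strongness. The definitions are recalled in Appendix~\ref{section: basics}.}, strong and idempotent complete, and $M$ is cocontinuous and separable, then $M\Mod_\D$ is a stable, strong derivator and the free and forgetful morphisms are exact.

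The hard part is to lift a linear map $f$ to a coherent arrow of modules. The proof in~\cite{LN}, which is the only one we know of, regards $f$ as the image of an idempotent on the free map $Mf$. It lifts this idempotent in $\D$ by splitting it, and transfers the lift to modules using a section of the counit which is shown to be a modification. The result need not be idempotent, so it is corrected by a cubic polynomial, using a nilpotence theorem from Groth's thesis~\cite{Grothdis}. The corrected idempotent is then split, and its image is identified with $f$.

We replace these steps by one formula. Lift $f$ to a coherent arrow $Z$ of $\D$, ignoring the actions. Lift the maps that make $f$ a retract of $Mf$ to morphisms $s:Z\to MZ$ and $r:MZ\to Z$ with $rs=1$, again ignoring the actions. Then, whatever lifts were chosen,
\[
MZ\xrightarrow{\ Ms\ }M^2Z\xrightarrow{\ \mu\ }MZ\xrightarrow{\ r\ }Z
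\]
is already the action we want. Its associativity comes from a cancellation rule for coherent arrows (Lemma~\ref{lem: cancellation}), which we deduce directly from the axioms $Der2$ and $Der5$. Since morphisms are never added and no Kan extension is taken, we find that separable monads preserve strongness on every prederivator satisfying $Der2$ (Theorem~\ref{thm: strong}). The theorem of~\cite{LN} follows, without idempotent completeness (Corollary~\ref{cor: main}).

The new arguments are those of Section~\ref{section: arrows} and Proposition~\ref{prop: retracts}. The statements of Sections~\ref{section: monads} and~\ref{section: derivator} are known, and we include direct proofs, without $2$-monads, to keep the paper self-contained. The averaging argument for fullness is that of~\cite{LN}. Our formula has a classical model in Sarason's lemma~\cite{Sarason}, by which the compression of a representation to a semi-invariant subspace is again a representation. The factorization in Lemma~\ref{lem: factorization} is a weak, coherent form of the standard factorization system on an arrow category~\cite{KT}; for factorization systems on derivators see~\cite{LV}. The only result on derivators that the proof quotes is that Kan extensions along fully faithful functors are fully faithful, and it is not used for strongness.

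\section{Monads and their modules} \label{section: monads}

Let $(M,\mu,\eta)$ be a monad on a category $\C$. A \textbf{module} is an object $X$ with an \textbf{action}, that is, a morphism $\lambda:MX\to X$ satisfying $\lambda\circ\eta=1$ and $\lambda\circ M\lambda=\lambda\circ\mu$. A morphism $g:(X,\alpha)\to(Y,\beta)$ is \textbf{linear} if $g\circ\alpha=\beta\circ Mg$. The forgetful functor $U:M\Mod_\C\to\C$ is conservative. Its left adjoint is $FX=(MX,\mu)$, and the counit at $(X,\lambda)$ is $\lambda$.

\begin{defn}
Let $\C$ and $\C'$ be categories with monads, both denoted by $M$. A functor $H:\C\to\C'$ is \textbf{compatible} if it is equipped with a natural isomorphism $\gamma:HM\to MH$ such that $\gamma\circ H\eta=\eta H$ and $\gamma\circ H\mu=\mu H\circ M\gamma\circ\gamma M$.
\end{defn}

We always identify $HM^nX$ with $M^nHX$ by iterating $\gamma$. The conditions then say that $H$ preserves $\eta$ and $\mu$, so $H$ induces a functor $\overline H(X,\lambda)=(HX,H\lambda)$ on modules. We say that an adjoint of $H$ \textbf{lifts} if $\overline H$ has an adjoint on the same side which is given, on underlying objects, by the same functor, unit and counit. The next lemma is an instance of doctrinal adjunction~\cite{Kelly}.

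\begin{lem} \label{lem: adjoints}
Let $H$ be a compatible functor.
\begin{enumerate}
\item Every right adjoint $R$ of $H$ lifts.
\item Let $L$ be a left adjoint of $H$ with unit $\theta$, and let $m:LM\to ML$ be the transpose of $M\theta:M\to MHL=HML$. If $m$ is invertible, then $L$ lifts.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(Y,\lambda)$ be a module in $\C'$. It suffices to put an action $\rho$ on $RY$, respectively $LY$, such that for every module $(X,\alpha)$ in $\C$ the adjunction bijection matches linear maps with linear maps.

(1) Let $\e$ be the counit, and define $\rho$ by $\e\circ H\rho=\lambda\circ M\e$. The transposes of $\rho\circ\eta$, $\rho\circ M\rho$ and $\rho\circ\mu$ are $\e$, $\lambda\circ M\lambda\circ M^2\e$ and $\lambda\circ\mu\circ M^2\e$, so $\rho$ is an action. If $g:X\to RY$ has transpose $h$, then $g\circ\alpha$ and $\rho\circ Mg$ have transposes $h\circ H\alpha$ and $\lambda\circ Mh$. Thus $g$ is linear if and only if $h$ is.

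(2) The transpose $LM^nY\to M^nLY$ of $M^n\theta$ is an iterate of $m$, hence invertible. So $g\mapsto g^\sharp=Hg\circ M^n\theta$ is a bijection from morphisms $M^nLY\to W$ to morphisms $M^nY\to HW$, for every $W\in\C$. Define $\rho$ by $\rho^\sharp=\theta\circ\lambda$. The images of $\rho\circ\eta$, $\rho\circ M\rho$ and $\rho\circ\mu$ are $\theta$, $\theta\circ\lambda\circ M\lambda$ and $\theta\circ\lambda\circ\mu$, so $\rho$ is an action. For $g:LY\to X$, the images of $g\circ\rho$ and $\alpha\circ Mg$ are $g^\sharp\circ\lambda$ and $H\alpha\circ M(g^\sharp)$. Thus $g$ is linear if and only if $g^\sharp$ is.
\end{proof}

\begin{defn} \label{defn: separable}
The monad $M$ is \textbf{separable} if there is a natural transformation $\sigma:M\to M^2$ with $\mu\circ\sigma=1$ and $M\mu\circ\sigma M=\sigma\circ\mu=\mu M\circ M\sigma$.
\end{defn}

Separability enters only through the following fact from~\cite[Proposition 6.3]{BV}.

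\begin{lem} \label{lem: section}
If $M$ is separable, then the counit $FU\to 1$ has a natural section $\xi$.
\end{lem}
\begin{proof}
For a module $(X,\lambda)$ put $\xi=M\lambda\circ\sigma_X\circ\eta_X:X\to MX$. This is natural for linear maps, and $\lambda\circ\xi=\lambda\circ\mu_X\circ\sigma_X\circ\eta_X=1$. It is linear because
\begin{align*}
\mu_X\circ M\xi&=M\lambda\circ\mu_{MX}\circ M\sigma_X\circ M\eta_X=M\lambda\circ\sigma_X,\\
\xi\circ\lambda&=M\lambda\circ M\mu_X\circ\sigma_{MX}\circ\eta_{MX}=M\lambda\circ\sigma_X.\qedhere
\end{align*}
\end{proof}

\section{The stable derivator of levelwise modules} \label{section: derivator}

Let $M$ be a monad on a prederivator $\D$, in the $2$-category $\PDer$. It has a component $M_J$ on each $\D(J)$, which we also write as $M$, and structure isomorphisms $\gamma_u:u^*M\to Mu^*$. Since $\mu$ and $\eta$ are modifications, each $(u^*,\gamma_u)$ is a compatible functor. By the coherence conditions on $\gamma$, the assignment $u\mapsto\overline{u^*}$ respects identities and composition, and the transformations induced by $2$-cells of $\Dia$ have linear components. We obtain a prederivator
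\[
\E=M\Mod_\D,\qquad \E(J)=M_J\Mod_{\D(J)},
\]
and a strict morphism $U:\E\to\D$. The compatibility of $\gamma_u$ with $\mu$ says that it is a linear map $\overline{u^*}FX\to Fu^*X$, so the free functors form a morphism $F:\D\to\E$ with $UF=M$. The counits form a modification by the definition of the action on $u^*X$, so $F\dashv U$ in $\PDer$.

\begin{prop} \label{prop: stable}
Let $M$ be a cocontinuous monad on a derivator $\D$. Then $\E$ is a derivator. If $\D$ is stable, then $\E$ is stable and $F$ and $U$ are exact.
\end{prop}
\begin{proof}
The equivalence $\D(\coprod J_i)\to\prod\D(J_i)$ is compatible, where the target carries the monad $\prod M_{J_i}$. Its right adjoint lifts by Lemma~\ref{lem: adjoints}, and the unit and counit remain invertible. This is $Der1$. Axiom $Der2$ holds because $U$ is strict and conservative. Both adjoints of every $u^*$ lift by Lemma~\ref{lem: adjoints}, which gives $Der3$. The morphisms in $Der4$ are built from units, counits and $2$-cells of $\Dia$, so $U$ sends those of $\E$ to those of $\D$. Hence they are invertible.

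Now let $\D$ be stable. A zero object $0\in\D(J)$, with its unique action, is a terminal module. Cocontinuity along $\emptyset\to J$ gives $M0\cong0$, so this module is isomorphic to the initial module $F0$. Thus $\E$ is pointed, and $U$ preserves and reflects zero objects. A square is cocartesian if and only if the counit of $(i_\ulcorner)_!\dashv i_\ulcorner^*$ is invertible on it, and dually for cartesian squares (see Appendix~\ref{section: basics}). As these adjunctions lift, $U$ preserves and reflects both kinds of squares. So $\E$ is stable and $U$ is exact. Finally, $UF=M$ preserves zero objects and cocartesian squares, and $U$ reflects them, so $F$ is exact.
\end{proof}

\section{Coherent arrows} \label{section: arrows}

In this section $\D$ is a strong prederivator satisfying $Der2$, and there is no monad. For an object or morphism $x$ of $\D([1])$ we write $x_0=0^*x$ and $x_1=1^*x$.

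Let $\pi:[1]\to e$ be the projection. Applying the $2$-functor $\D$ to $0\dashv\pi\dashv1$ gives $1^*\dashv\pi^*\dashv0^*$. In particular, a morphism $h:\pi^*X\to P$ is determined by $h_0$, and a morphism $h:P\to\pi^*X$ is determined by $h_1$.

\begin{lem} \label{lem: factorization}
Let $g$ be a morphism in $\D([1])$.
\begin{enumerate}
\item There is a factorization $g=il$ with $l_0$ and $i_1$ invertible.
\item If $g_1$ is invertible, $t$ has the same target as $g$, and $t_0$ factors through $g_0$, then $t$ factors through $g$.
\item If $g_0$ is invertible, $v$ has the same source as $g$, and $v_1$ factors through $g_1$, then $v$ factors through $g$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $a,d,b:[1]\to[1]\times[1]$ send $y$ to $(0,y)$, $(y,y)$ and $(1,y)$. These are the top row, the diagonal and the bottom row. Since $a\le d\le b$, every $S\in\D([1]\times[1])$ gives morphisms
\[
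a^*S\longrightarrow d^*S\longrightarrow b^*S,
\]
natural in $S$, with composite $\dia S$. The first is the identity at $0$ and the second is the identity at $1$. By $Der5$ for $J=[1]$, we can choose a square $S_g$ and an isomorphism $\dia S_g\cong g$. This gives the required factorization $g=i_gl_g$ through $d^*S_g$.

(2) Write $g:Q\to P$, $t:T\to P$ and $t_0=g_0k$. Let $c(x,y)=(x,\min(x,y))$. Restriction along $c$ collapses the top row of a square:
\[
S_g=\begin{tikzcd}
Q_0 \ar[r] \ar[d,"g_0"'] & Q_1 \ar[d,"g_1"] \\
P_0 \ar[r] & P_1
\end{tikzcd}
\qquad\qquad
c^*S_g=\begin{tikzcd}
Q_0 \ar[r,equal] \ar[d,"g_0"'] & Q_0 \ar[d] \\
P_0 \ar[r] & P_1.
\end{tikzcd}
\]
Precisely, $cd=d$, $cb=b$, and $ca$ is constant at $(0,0)$. So $c^*$ leaves $i_g$ unchanged and replaces $g$ by a morphism $g':\pi^*Q_0\to P$ with $g'_0=g_0$. The same applies to $t$. We have $t'=g'\circ\pi^*k$, since both sides have source $\pi^*T_0$ and agree at $0$. By $Der5$, the morphism $(\pi^*k,1_P):t'\to g'$ lifts to some $\phi:c^*S_t\to c^*S_g$, and naturality gives $i_t=i_g\circ d^*\phi$. Hence $t$ factors through $i_g$. As $g_1$ is invertible, $l_g$ is invertible at both $0$ and $1$, and so it is invertible by $Der2$. Thus $t$ factors through $g$.

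(3) This is dual. Write $g:P\to Q$, $v:P\to V$ and $v_1=kg_1$, and use $\max$ in place of $\min$. Now $l_g$ and $l_v$ are unchanged, while $g$ and $v$ are replaced by $g':P\to\pi^*Q_1$ and $v':P\to\pi^*V_1$ with $v'=\pi^*k\circ g'$. A lift $\phi$ of $(1_P,\pi^*k)$ gives $l_v=d^*\phi\circ l_g$, and $i_g$ is invertible by $Der2$.
\end{proof}

The next lemma says that a detour through a retract can be cancelled.

\begin{lem} \label{lem: cancellation}
Let $Z\xrightarrow{s}P\xrightarrow{r}Z$ and $T\xrightarrow{t}P\xrightarrow{v}V$ be morphisms in $\D([1])$ with $rs=1$. If $t_0$ factors through $s_0$ and $v_1$ factors through $r_1$, then $vsrt=vt$.
\end{lem}
\begin{proof}
We use the three parts of Lemma~\ref{lem: factorization} in turn. Factor $s=il$ with $l_0$ and $i_1$ invertible. Since $t_0$ factors through $i_0$, we have $t=ih$ for some $h$. Since $(ri)_0=l_0^{-1}$ and $(vi)_1$ factors through $(ri)_1$, we have $vi=wri$ for some $w$. Precomposing this equation with $l$ gives $vs=w$, and precomposing it with $h$ gives $vt=wrt$.
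\end{proof}

\section{Separable monads and strongness}

We return to the notation $\E=M\Mod_\D$. The first result holds for any monad.

\begin{prop} \label{prop: retracts}
Let $M$ be a monad on a strong prederivator $\D$ satisfying $Der2$. Then the essential image of $\dia:\E([1])\to\E(e)^{[1]}$ is closed under retracts.
\end{prop}
\begin{proof}
Let $(P,\rho)\in\E([1])$, and let $f$ be a retract of $\dia(P,\rho)$. Choose $Z\in\D([1])$ with $\dia Z\cong Uf$. After transporting the actions along this isomorphism, $f$ is the arrow $\dia Z$ with actions $\alpha_0$ on $Z_0$ and $\alpha_1$ on $Z_1$.

By $Der5$, the two maps exhibiting $f$ as a retract lift to $s:Z\to P$ and $r:P\to Z$ in $\D([1])$. Both components of $rs$ are identities, so $rs$ is invertible by $Der2$. Replacing $r$ by $(rs)^{-1}r$, which has the same components, we may assume $rs=1$. Although $s$ and $r$ need not be linear, their components are:
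\begin{equation} \label{eq: linear}
\rho_n\circ Ms_n=s_n\circ\alpha_n,\qquad r_n\circ\rho_n=\alpha_n\circ Mr_n\qquad(n=0,1).
\end{equation}

Define
\[
\lambda=r\circ\rho\circ Ms:MZ\to Z.
\]
Then $\lambda_n=\alpha_n$ by~\eqref{eq: linear}, and $\lambda\circ\eta_Z=r\circ\rho\circ\eta_P\circ s=1$. For associativity, put
\[
t=M(\rho\circ Ms):M^2Z\to MP,\qquad v=r\circ\rho:MP\to Z.
\]
By~\eqref{eq: linear} we have $t_0=Ms_0\circ M\alpha_0$ and $v_1=\alpha_1\circ Mr_1$. So Lemma~\ref{lem: cancellation} applies to the retract $MZ$ of $MP$, and gives
\[
\lambda\circ M\lambda=v\circ Ms\circ Mr\circ t=v\circ t
=r\circ\rho\circ M\rho\circ M^2s=r\circ\rho\circ\mu_P\circ M^2s=\lambda\circ\mu_Z.
\]
Hence $(Z,\lambda)$ is an object of $\E([1])$ with underlying diagram $f$.
\end{proof}

\begin{thm} \label{thm: strong}
Let $M$ be a monad on a strong prederivator $\D$ satisfying $Der2$. If every $M_J$ is separable, then $M\Mod_\D$ is strong.
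\end{thm}
\begin{proof}
The hypotheses pass to the shift $\D(-\times J)$, whose prederivator of modules is $\E(-\times J)$. So we need only treat $\dia:\E([1])\to\E(e)^{[1]}$.

Given a morphism $f$ of $\E(e)$, choose $Z\in\D([1])$ with $\dia Z\cong Uf$. By Lemma~\ref{lem: section}, $f$ is a retract of $FUf\cong\dia FZ$. By Proposition~\ref{prop: retracts}, it lies in the essential image.

Given $(X,\alpha),(Y,\beta)\in\E([1])$ and a morphism between their underlying diagrams, lift it to $g:X\to Y$ in $\D([1])$. Let $\xi$ be the linear section of $\alpha$ from Lemma~\ref{lem: section}. Then $\beta\circ Mg\circ\xi$ is a composite of linear maps. Since each $g_n$ is linear, its components are $\beta_n\circ Mg_n\circ\xi_n=g_n\circ\alpha_n\circ\xi_n=g_n$. Hence $\dia$ is full.
\end{proof}

In~\cite{LN}, a monad on a prederivator is called \textbf{separable} if the equations of Definition~\ref{defn: separable} hold for a modification $\sigma$. In that case every $M_J$ is separable.

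\begin{cor} \label{cor: main}
Let $\D$ be a stable, strong derivator of any domain $\Dia$, and let $M$ be a cocontinuous separable monad on $\D$. Then $M\Mod_\D$ is a stable, strong derivator, and both morphisms in the adjunction $F:\D\rightleftarrows M\Mod_\D:U$ are exact.
\end{cor}
\begin{proof}
Combine Proposition~\ref{prop: stable} and Theorem~\ref{thm: strong}.
\end{proof}

\begin{rem}
The nilpotence statement that~\cite{LN} takes from~\cite{Grothdis} is that, in a stable, strong derivator, an endomorphism of a coherent arrow with zero components has square zero. This follows from the case $Z=0$ of Lemma~\ref{lem: cancellation}.

Conversely, a reader who grants that statement and wants only Corollary~\ref{cor: main} can skip Section~\ref{section: arrows}. In the proof of Proposition~\ref{prop: retracts}, let $q=1-Ms\circ Mr$. By~\eqref{eq: linear}, both $qt$ and $vq$ have zero components. The endomorphism of $M^2Z\oplus MP\oplus Z$ with these two entries therefore has square zero. This gives $vqt=(vq)(qt)=0$, which is the one identity for which Lemma~\ref{lem: cancellation} was used.
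\end{rem}

\appendix
\section{Conventions on derivators} \label{section: basics}

Our conventions are those of~\cite[Appendices A and B]{LN}; see also~\cite{Groth}. We fix a diagram category $\Dia$ in the sense of these references. In particular, it is a full $2$-subcategory of small categories which contains the finite posets and is closed under finite products and coproducts. We write $e$ for the terminal category and $[1]$ for the poset $\{0<1\}$.

A \textbf{prederivator} is a strict $2$-functor $\D:\Dia^{\mathrm{op}}\to\mathbf{CAT}$, where only $1$-cells are reversed, and we write $u^*=\D(u)$. Prederivators, pseudonatural transformations and modifications form the $2$-category $\PDer$. A prederivator is a \textbf{derivator} if it satisfies the first four axioms below, and it is \textbf{strong} if it satisfies the fifth.
\begin{itemize}
\item[($Der1$)] The functor $\D(\coprod J_i)\to\prod\D(J_i)$ is an equivalence for finite families.
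\item[($Der2$)] The functors $j^*:\D(J)\to\D(e)$, for $j\in J$, are jointly conservative.
\item[($Der3$)] Each $u^*$ has a left adjoint $u_!$ and a right adjoint $u_*$.
\item[($Der4$)] For $u:J\to K$ and $k\in K$, the canonical mates $p_!\mathrm{pr}^*\to k^*u_!$ and $k^*u_*\to p_*\mathrm{pr}^*$ are invertible. Here $\mathrm{pr}$ and $p$ are the projections to $J$ and $e$, from $J_{/k}$ in the first case and from $J_{k/}$ in the second.
\item[($Der5$)] For each $J$, the functor $\dia:\D([1]\times J)\to\D(J)^{[1]}$, which sends $X$ to the arrow $(0\times 1_J)^*X\to(1\times 1_J)^*X$, is full and essentially surjective.
\end{itemize}

A morphism $\Phi$ of derivators is \textbf{cocontinuous} if all the mates $u_!\Phi\to\Phi u_!$ are invertible. For a monad, these are the morphisms $m$ of Lemma~\ref{lem: adjoints} with $H=u^*$.

Let $i_\ulcorner$ and $i_\lrcorner$ be the inclusions into $[1]\times[1]$ of the full subposets omitting $(1,1)$ and $(0,0)$ respectively. An object $X\in\D([1]\times[1])$ is \textbf{cocartesian} if it is in the essential image of $(i_\ulcorner)_!$, and \textbf{cartesian} if it is in that of $(i_\lrcorner)_*$. In any derivator, $u_!$ and $u_*$ are fully faithful whenever $u$ is~\cite[Proposition 1.20]{Groth}. So these conditions hold exactly when the counit $(i_\ulcorner)_!i_\ulcorner^*X\to X$, respectively the unit $X\to(i_\lrcorner)_*i_\lrcorner^*X$, is invertible. A derivator is \textbf{stable} if its values have zero objects and its cartesian and cocartesian squares coincide. A morphism of stable derivators is \textbf{exact} if it preserves zero objects and these squares.

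\end{document}
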